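\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Post}{\mathbf{Post}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sq}{S_{\mathsf q}}
\newcommand{\Xq}{X_{\mathsf q}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\scmin}{N^{\mathrm{sc}}_{\min}}
\newcommand{\scmax}{N^{\mathrm{sc}}_{\max}}
\newcommand{\camin}{N^{\mathrm{ca}}_{\min}}
\newcommand{\camax}{N^{\mathrm{ca}}_{\max}}

\begin{document}

\begin{abstract}
Zamani, Mazo, Khaled and Abate showed how to turn a finite abstraction of a plant into a symbolic model of a networked control system. The state of their model contains data that a remote controller does not have, and their controller refinement requires the delays to be made constant. We give a construction without this restriction. From an abstraction with $n$ states and $m$ inputs, deterministic or not, it produces a model with $nm^N$ states, where $N$ is the maximal round-trip delay in sampling periods. The model is exact: a specification is enforceable on it if and only if a controller that sees only delayed measurements can enforce it on the abstraction through a plain zero-order hold. Delays may vary in time and need not be multiples of the sampling period. We prove that the number $nm^N$ is optimal for every choice of delay bounds. One period of actuation jitter already forces $m^{N-1}$ states for every plant with distinguishable inputs, including stable scalar linear plants. If measurements can be lost for good, then in general no finite model is exact for all specifications. For that case we reduce each $\omega$-regular specification to a parity game of size linear in $n$.
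\end{abstract}

\title[Exact Symbolic Models of Minimal Size]{Exact Symbolic Models of Minimal Size for Networked Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In a networked control system (NCS), measurements and control values travel over a channel that quantizes, delays, reorders and drops them. Symbolic models \cite{Tab09} offer a way to enforce temporal logic specifications in spite of these effects. One replaces the NCS by a finite transition system, solves a game on that system, and refines the winning strategy to a controller. The method is useful to the extent that the model is small, that its strategies can be implemented, and that it does not discard controllers that exist.

Symbolic models of NCS were first obtained by Borri, Pola and Di Benedetto for a loop that carries one packet at a time; see \cite{BPD19}. Zamani, Mazo, Khaled and Abate \cite{ZMKA18} treated periodic transmission with out-of-order arrivals. They defined a map $\mathcal L$ that adds the network to any model of the plant, and their main result \cite[Theorem 5.1]{ZMKA18} states that $\mathcal L$ preserves approximate simulation and alternating simulation. Suppose that the plant abstraction has $n$ states and $m$ inputs, and that the sensor-to-controller and controller-to-actuator delays range over $[\scmin;\scmax]$ and $[\camin;\camax]$. Then their model has
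\begin{equation}\label{eq:old}
(n+1)^{\scmax}\,m^{\camax}\,(\scmax-\scmin+1)^{\scmax}\,(\camax-\camin+1)^{\camax}
\end{equation}
states. A state records the samples in transit and the delays of all packets in transit, none of which the controller can see. For this reason controllers are refined in \cite{ZMKA18} only when buffers make the delays constant, and when the abstraction is deterministic or the plant equations are integrated online. Synthesis from the information that is really available is left open in \cite[Remark 6.2]{ZMKA18}. The tool SENSE \cite{KRZ18} likewise requires constant delays and a deterministic abstraction.

In this article we replace $\mathcal L$ by a map $\M$ that preserves the same relations and produces
\[
n\,m^{N}\ \text{ states},\qquad N:=\scmax+\camax .
\]
The controller can compute the state of this model from what it receives. Every strategy on the model can therefore be implemented, under time-varying delays and for nondeterministic abstractions. Conversely, every specification that can be enforced on the abstraction over the network can be enforced on the model (Theorem \ref{thm:main}). The reason is that, among all explanations of the measurements, the one that uses the oldest control packets leaves the network the most freedom. No other explanation has to be stored.

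We then show that the construction cannot be made smaller (Theorem \ref{thm:lower}). For all delay bounds and all $n\ge 2m$ there are plants for which every exact model, however it is built, has at least $nm^N$ states. Determinism and stability of the plant do not remove the factor $m^N$ unless the actuation delay is constant. Finally, we treat measurements that never reach the controller. A single finite exact model then need not exist (Proposition \ref{prop:nomodel}), but synthesis remains polynomial in $n$ (Theorem \ref{thm:loss}).

\section{Notations and Basic Concepts}
\subsection{Notations}
We write $[a;b]$ for the set of integers between $a$ and $b$. Letters of words are indexed from $0$, and $Y^\omega$ is the set of infinite sequences over $Y$. A \emph{specification} over a metric space $(Y,\mathsf d)$ is any set $W\subseteq Y^\omega$. We denote by $W^\varepsilon$ the set of sequences $y$ for which some $y'\in W$ satisfies $\mathsf d(y_k,y'_k)\le\varepsilon$ for all $k$.

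\subsection{Control systems}
We consider a forward complete control system $\Sigma$ given by $\dot\xi=f(\xi,\upsilon)$, whose input takes values in a finite set $U$ with $m\ge2$ elements. The state is sampled with period $\tau$. Times and delays are counted in periods, and period $k$ is the interval $[k,k+1[$.

The set $\V$ of input signals over one period depends on the network. In the \emph{synchronous} case, which is that of \cite{ZMKA18}, delays are integers and $\V$ consists of the constant signals; we then identify $\V$ with $U$. In the \emph{asynchronous} case delays are real numbers, and $\V$ consists of all right-continuous step functions $[0,1[\,\to U$.

\section{Systems \& Approximate Relations}
As in \cite{Tab09}, a \emph{system} $S$ consists of a state set $X$, a nonempty set $X_0\subseteq X$ of initial states, an input set, successor sets $\Post_u(x)\subseteq X$, and an output map $H$ from $X$ to a metric space $Y$. An input $u$ is enabled at $x$ if $\Post_u(x)\neq\emptyset$. We assume that every state has an enabled input. The system is \emph{finite} if its state and input sets are finite, and $|S|$ is its number of transitions.

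A \emph{strategy} assigns to each history $x_0\cdots x_k$ an input enabled at $x_k$. It \emph{enforces} $W$ if every run that starts in $X_0$ and follows the strategy has its output sequence in $W$.

A \emph{plant} is a system with input set $\V$ in which all inputs are enabled everywhere. It may be nondeterministic. The sampled system $S_\tau(\Sigma)$, in which the $\upsilon$-successor of $x$ is the state reached by $\Sigma$ after one period, is a plant.

\begin{definition}\label{def:abs}
Let $S_a$ and $S_b$ have the same inputs, all enabled everywhere, and the same output space. We write $S_a\sqsubseteq^\varepsilon S_b$ if there is a relation $R\subseteq X_a\times X_b$ such that:
\begin{itemize}
\item[(i)] every initial state of either system is related to an initial state of the other;
\item[(ii)] $\mathsf d(H_a(x_a),H_b(x_b))\le\varepsilon$ for all $(x_a,x_b)\in R$;
\item[(iii)] if $(x_a,x_b)\in R$ and $x_b'\in\Post_u(x_b)$, then $(x_a',x_b')\in R$ for some $x_a'\in\Post_u(x_a)$.
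\end{itemize}
\end{definition}

Such an $R$ is an alternating $\varepsilon$-approximate simulation relation from $S_a$ to $S_b$, and $R^{-1}$ is an $\varepsilon$-approximate simulation relation from $S_b$ to $S_a$. In the notation of \cite{ZMKA18},
\[
S_a\preceq^\varepsilon_{\mathcal{AS}}S_b\preceq^\varepsilon_{\mathcal S}S_a ,
\]
with each input matched by itself. This matching is also adopted in \cite[Subsection 5.1]{ZMKA18}, and Example \ref{ex:input} shows that it cannot be dropped. It holds for the usual grid abstractions \cite{GPT10,ZPMT12} when the inputs are not quantized further, and for feedback refinement relations \cite{RWR17} when all inputs are enabled.

\section{Models of Networked Control Systems}\label{sec:ncs}
We use the architecture of \cite{ZMKA18}. At each integer time the sensor sends a time-stamped sample and the controller sends a time-stamped element of $U$. A zero-order hold (ZOH) applies the newest control packet that it has received. The four delay bounds are positive integers. We set
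\[
N:=\scmax+\camax,\qquad J:=\camax-\camin\le N-2,
\]
and call $J$ the \emph{jitter}. A fixed input $\bar u\in U$ is used at start-up. The ZOH holds $\bar u$ initially, and the controller sends $\bar u$ until it receives a measurement.

\subsection{The controller-to-actuator branch}
We number control packets by their deadlines. Thus $p_t$ is the packet sent at time $t-\camax$, with $p_t=\bar u$ if that time is negative, and $p_t$ arrives at some time in $[t-J,t]$. At time $\theta\geq0$ the ZOH applies $p_{\sigma(\theta)}$, where $\sigma$ is nondecreasing, right-continuous, and satisfies
\begin{equation}\label{eq:schedule}
\lfloor\theta\rfloor\le\sigma(\theta)\le\lfloor\theta\rfloor+J .
\end{equation}
In the synchronous case $\sigma$ is also constant on each period. We call such a function a \emph{schedule}. Every schedule occurs: deliver $p_t$ at the first time $\theta$ with $\sigma(\theta)\ge t$, which lies in $[t-J,t]$ by \eqref{eq:schedule}. Dropouts that respect \eqref{eq:schedule} add no further behavior.

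A \emph{pattern} is a nondecreasing right-continuous map $\pi:[0,1[\,\to[0;J]$, required to be constant in the synchronous case. For a word $w\in U^N$, the signal $\theta\mapsto w_{\pi(\theta)}$ belongs to $\V$ and is denoted by $w\circ\pi$.

\subsection{Architecture of the controller}\label{sec:arch}
A \emph{networked controller} chooses each packet as a function of the measurements received so far and their arrival times. It is not told which packets the ZOH applies. A specification is \emph{enforceable over the network} on a plant if some networked controller makes the sampled output satisfy it for all delays and all transitions of the plant.

Except in Subsection \ref{sec:loss}, we assume that the controller knows the sample $x_k$ by time $k+\scmax$. This holds if late samples are kept rather than discarded. It also holds under dropouts if the newest received sample is never more than $\scmax$ periods old and each packet repeats the $\scmax-\scmin$ preceding samples.

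When all sensor delays are maximal, every networked controller acts as
\begin{equation}\label{eq:normal}
p_0=\dots=p_{N-1}=\bar u,\qquad p_{k+N}=C(x_0\cdots x_k)\quad(k\ge0)
\end{equation}
for some map $C$. Conversely, any $C$ can be implemented under arbitrary sensor delays by waiting until time $k+\scmax$ before using $x_k$. It therefore suffices to consider controllers of the form \eqref{eq:normal}.

\subsection{Describing NCS as systems}
Let $S$ be a plant. For $x\in X$, $w\in U^N$ and $j\in[0;J]$, put
\[
F_j(x,w):=\bigcup_{\text{patterns }\pi\le j}\Post_{w\circ\pi}(x).
\]
In the synchronous case this is $\Post_{w_0}(x)\cup\dots\cup\Post_{w_j}(x)$. For $u\in U$, write $w_N:=u$ and define $\sh_j(w,u)\in U^N$ by
\[
\sh_j(w,u)_i:=w_{\max\{i+1,\,j\}},\qquad i\in[0;N-1].
\]
This operation appends $u$, overwrites the letters before position $j$ with $w_j$, and drops the first letter. For example, $\sh_0(abcd,e)=\sh_1(abcd,e)=bcde$ and $\sh_2(abcd,e)=ccde$.

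\begin{definition}\label{def:M}
The system $\M(S)$ has states $X\times U^N$, initial states $X_0\times\{\bar u^N\}$, input set $U$, and output map $(x,w)\mapsto H(x)$. For every $u\in U$ and $x'\in F_J(x,w)$ it has the transition
\[
(x,w)\xrightarrow{\ u\ }(x',\sh_j(w,u)),\qquad j:=\min\{i\mid x'\in F_i(x,w)\}.
\]
It has no other transitions.
\end{definition}

Step $k$ of $\M(S)$ describes the controller at time $k+\scmax$. The component $x$ is the sample $x_k$, and the input is the packet $p_{k+N}$. The word $w$ lists $p_k,\dots,p_{k+N-1}$, except that packets known to be superseded are overwritten. Taking the least $j$ is essential, since a larger value would reveal a delay that the controller cannot infer.

\section{Symbolic Models for NCS}
Let $\Sq\sqsubseteq^\varepsilon S$ be plants, related by $R$, and put $\varphi(x):=\{\hat x\mid(\hat x,x)\in R\}$. In applications $S=S_\tau(\Sigma)$ and $\Sq$ has finitely many states. Our symbolic model of the NCS is $\M(\Sq)$.

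\begin{theorem}\label{thm:main}
For all delay bounds, in both the synchronous and the asynchronous case, the following hold.
\begin{itemize}
\item[(i)] $\M(\Sq)\sqsubseteq^\varepsilon\M(S)$. In particular,
$\M(\Sq)\preceq^\varepsilon_{\mathcal{AS}}\M(S)\preceq^\varepsilon_{\mathcal S}\M(\Sq)$.
\item[(ii)] For every plant $P$, in particular for $\Sq$ and $S$, a specification is enforceable on $\M(P)$ if and only if it is enforceable over the network on $P$.
\item[(iii)] Every strategy that enforces $W$ on $\M(\Sq)$ can be refined to a networked controller that enforces $W^\varepsilon$ on $S$ and reads the samples only through the sets $\varphi(x_k)$.
\end{itemize}
If $\Sq$ has $n$ states, then $\M(\Sq)$ is finite and has $nm^N$ states.
\end{theorem}
The proofs of all theorems, and of Corollary \ref{cor:faithful} and Proposition \ref{prop:nomodel}, are in the Appendix.

Part (i) is the counterpart of \cite[Theorem 5.1]{ZMKA18}. Parts (ii) and (iii) say that it relates the right systems, namely those whose strategies have the same power as implementable controllers. The next definition expresses this property without reference to a construction.

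\begin{definition}\label{def:faithful}
A system $M$ with the same output space as a plant $S$ is an \emph{$\varepsilon$-faithful model} of the NCS with plant $S$ if, for every specification $W$:
\begin{itemize}
\item if $W$ is enforceable on $M$, then $W^\varepsilon$ is enforceable over the network on $S$;
\item if $W$ is enforceable over the network on $S$, then $W^\varepsilon$ is enforceable on $M$.
\end{itemize}
The model is \emph{exact} if this holds with $\varepsilon=0$. The states and inputs of $M$ are arbitrary.
\end{definition}

\begin{corollary}\label{cor:faithful}
If $\Sq\sqsubseteq^\varepsilon S$ and $S\sqsubseteq^\varepsilon\Sq$, then $\M(\Sq)$ is an $\varepsilon$-faithful model of the NCS with plant $S$.
\end{corollary}

The corollary applies, for instance, to the approximately bisimilar abstractions of incrementally stable plants \cite{GPT10}.

\begin{example}\label{ex:input}
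Let $\dot\xi=\upsilon$, $U=\{0,1\}$, $\tau=1$ and $\xi(0)=0$, with output $\lfloor\xi\rfloor\bmod2$, in the synchronous case. Let $\Sq$ have states $\{0,1\}$, initial state $0$, the identity as output map, and $\Post_u(z)=\{u\}$. The two deterministic systems are exactly bisimilar if the abstract input $u$ at the state $z$ is matched by the concrete input $u+z\bmod 2$.

Let $J\ge1$. On $\Sq$, sending $1$ forever enforces ``eventually always $1$'' over the network. On the plant, the schedule $\sigma(2i)=\sigma(2i+1)=2i+1$ applies each selected packet twice. The output is then $0$ at all even times, whatever the controller knows or sends. So Theorem \ref{thm:main} fails if the matching input may depend on the state.

With $\camin=2$ and $\camax=3$, the same example shows that \cite[Theorem 5.1]{ZMKA18} also needs a state-independent matching. Its proof uses one.
\end{example}

\section{Symbolic Controller Synthesis and Refinement}
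\subsection{Refinement}\label{sec:refine}
Synthesis on $\M(\Sq)$ is an ordinary game with full state information, so existing solvers apply. A strategy $D$ is refined as follows.

The controller maintains a state $(\hat x_k,w^k)$ of $\M(\Sq)$. It starts with an initial state $\hat x_0\in\varphi(x_0)$ and $w^0=\bar u^N$. At time $k+\scmax$ it sends the input $u$ that $D$ prescribes. One period later $\varphi(x_{k+1})$ is available, and the controller sets
\begin{equation}\label{eq:observer}
\begin{gathered}
j_k:=\min\{j\mid F_j(\hat x_k,w^k)\cap\varphi(x_{k+1})\neq\emptyset\},\\
\hat x_{k+1}\in F_{j_k}(\hat x_k,w^k)\cap\varphi(x_{k+1}),\qquad w^{k+1}:=\sh_{j_k}(w^k,u).
\end{gathered}
\end{equation}
Here $F_j$ is computed in $\Sq$. No buffer at the actuator, acknowledgment, or online integration of the plant is needed.

\subsection{Lost measurements}\label{sec:loss}
We now drop the assumption of Subsection \ref{sec:arch} and restrict attention to the synchronous case. At time $k$ the controller reads only $\rho(k)$ and $x_{\rho(k)}$, where $\rho$ is an arbitrary nondecreasing integer sequence with
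\[
k-\scmax\le\rho(k)\le k-\scmin .
\]
A negative time stamp stands for a dummy measurement, on which the controller must send $\bar u$. The controller may remember what it has read, but it never sees a sample that $\rho$ skips. This is the message rejection of \cite[Subsection 4.1]{ZMKA18}. We speak of enforcing a specification \emph{with rejection}.

\begin{proposition}\label{prop:nomodel}
Let $\scmin<\scmax$. There is a plant with four states and two inputs such that no finite system has, as its enforceable specifications, exactly those enforceable on the plant with rejection.
\end{proposition}

An exact finite construction must therefore depend on the specification. The information hidden from the controller is nevertheless small, and no subset construction over the plant is needed.

\begin{theorem}\label{thm:loss}
Let $\Sq$ be a plant with $n$ states. Let the complement of $W$ be accepted by a nondeterministic B\"uchi automaton with $\nu$ states, and put $r:=2\nu(J+1)$. One can construct a parity game with $2r$ priorities on a system with at most
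\[
2(n+N)\,m^N\cdot 2r^r\,r!
\]
states, which the controller wins if and only if $W$ is enforceable on $\Sq$ with rejection. In that case a finite-memory controller exists.

If $W$ consists of the sequences with no prefix accepted by a given finite automaton with $\nu$ states, then a safety game on at most $2(n+N)\,m^N(J+2)^\nu$ states suffices.
\end{theorem}

Suppose that $\Sq\sqsubseteq^\varepsilon S$ and that $\varphi$ is single-valued, that is, a quantizer. Then quantized runs of $S$ are runs of $\Sq$ under the same inputs. The controller of Theorem \ref{thm:loss}, composed with $\varphi$, therefore enforces $W^\varepsilon$ on $S$ with rejection.

\section{Space Complexity Analysis}
In this section delays are synchronous and samples are not lost. Compared with \eqref{eq:old}, the count $nm^N$ is linear in $n$ and has no factor for the possible delays. (For $\scmax=1$ and $J=0$, the count \eqref{eq:old} is smaller by a factor of about $m$. The register of \cite{ZMKA18} then holds only the current sample, which here is still in transit.) Summing the bounds $|F_J(x,w)|\le\sum_{j\le J}|\Post_{w_j}(x)|$ and $|F_J(x,w)|\le\sum_{u\in U}|\Post_u(x)|$ gives
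\[
|\M(\Sq)|\le\min\{J+1,m\}\,m^N\,|\Sq| .
\]

We turn to lower bounds. A plant has \emph{$\varepsilon$-distinguishable inputs} if there is a map $\ell:Y\times Y\to U$ such that $\ell(y,y')=u$ whenever $x'\in\Post_u(x)$, $\mathsf d(y,H(x))\le\varepsilon$ and $\mathsf d(y',H(x'))\le\varepsilon$.

For $S_\tau(\Sigma)$ with the state as output, this is a mild condition. Suppose that the sampled maps $x\mapsto\Post_u(x)$ are $L$-Lipschitz. By the triangle inequality, the condition holds if different inputs send each state to points more than $2(1+L)\varepsilon$ apart.

\begin{theorem}\label{thm:lower}
In {\rm(a)} and {\rm(b)}, let $S$ be a plant with $n$ states and one initial state, whose output is its state, and such that $\Post_u(x)\cap\Post_v(x)=\emptyset$ whenever $u\neq v$.
\begin{itemize}
\item[(a)] Suppose that $|\Post_u(x)|\ge2$ for all $x$ and $u$, and that every state is reachable by an input word beginning with $\bar u^N$. Then every exact model of the NCS has at least $nm^N$ states.
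\item[(b)] Suppose that $J\ge1$, that $S$ is deterministic, that each input permutes the states, and that every state is reachable. Then every exact model has at least $nm^{N-1}$ states.
\item[(c)] Suppose that $J\ge1$, and let $S$ be any plant, finite or not, with $\varepsilon$-distinguishable inputs. Then every $\varepsilon$-faithful model has at least $m^{N-1}$ states.
\end{itemize}
\end{theorem}

For any $n\ge2m$, partition $X$ into sets $X_u$, $u\in U$, with at least two elements each, and put $\Post_u(x)=X_u$. Part (a) applies to this plant. Hence, for all delay bounds, \emph{the worst-case number of states of a smallest exact model is exactly $nm^N$}.

\begin{remark}\label{rem:smith}
The assumption $J\ge1$ in (b) and (c) is necessary. Let $J=0$ and let $\Sq$ be deterministic. A networked controller then amounts to choosing, for each initial state, an input sequence that begins with $\bar u^N$. So $\Sq$, equipped with a counter that imposes $\bar u$ during the first $N$ steps, is an exact model with $n(N+1)$ states. This is the principle of the Smith predictor \cite{Smi57}, and prediction is also used in \cite[Subsection 6.2]{ZMKA18}.
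\end{remark}

\section{Examples}
\subsection{A stable scalar plant}
Consider $\dot\xi=-\xi+\upsilon$ on $[0,1]$, with $U=\{0,1\}$ and the state as output, in the synchronous case. Put $\lambda=e^{-\tau}$, so that the sampled map is $x\mapsto\lambda x+(1-\lambda)u$. The inputs are $\varepsilon$-distinguishable for $0<\varepsilon<\frac{1-\lambda}{2(1+\lambda)}$; fix such an $\varepsilon$.

Rounding to a grid of spacing at most $2(1-\lambda)\varepsilon$ gives a deterministic abstraction with some number $n$ of states. It satisfies the hypotheses of Corollary \ref{cor:faithful} with the relation $|\hat x-x|\le\varepsilon$. If the actuation delay is constant, Remark \ref{rem:smith} gives an $\varepsilon$-faithful model with $n(N+1)$ states. If that delay can vary by even one period, the smallest $\varepsilon$-faithful model has between $2^{N-1}$ and $n2^N$ states.

\subsection{A mobile robot}
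Take an abstraction with $n=64^2$ states and $m=9$ inputs, the size of the robot grid in \cite{ZMKA18}, and let both delays range over $[1;3]$. Formula \eqref{eq:old} gives about $3.7\times10^{16}$ states, whereas $nm^6\approx2.2\times10^9$. Both figures include unreachable states. Strategies on the second model can be implemented without making the delays constant.

\section{Relationship to Adjacent Work}
The NCS architecture, and the idea of building the model from an abstraction of the plant alone, are due to \cite{ZMKA18}. The version for feedback refinement relations is in \cite{KRZ16}. The models of \cite{BPD19} allow time-varying delays, but a new sample is sent only after the previous control value has arrived. Mizoguchi and Ushio \cite{MU17} handle delays and dropouts by predicting sets of abstract states.

For constant delay, adding a queue of pending actions to a finite game is a standard reduction, used for safety games by Chen et al.\ \cite{CFL21}. Our map $\M$ is that reduction when $J=0$, and we claim no novelty for Theorem \ref{thm:main}(ii) in that case. Chen et al.\ also relate out-of-order delivery and bounded loss to constant delay. With a ZOH, however, the network can repeat and skip actions, and this changes what is enforceable (Example \ref{ex:input}). The new points are that this freedom can be represented exactly with no additional states, and that the resulting number of states is minimal. The known lower bounds for games with delay \cite{KZ16,FKWZ25} concern computational complexity and the amount of delay that matters, rather than the size of a model.

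In networked supervisory control, the contents of the channels are commonly added to the state, after which synthesis under partial observation is applied \cite{LZT22}. The knowledge-based construction \cite{Rei84,CDHR06}, used for symbolic control in \cite{KZZ20}, can in the same way be applied to the model of \cite{ZMKA18}. Its general size bound is exponential in \eqref{eq:old}. Keeping only the oldest explanation is a form of the subsumption behind antichain algorithms \cite{CDHR06}; here it leaves a single state. Theorem \ref{thm:loss} follows the automata-theoretic approach to partial observation, and its content is that the automaton to be determinized has a number of states independent of $n$. The proof of Theorem \ref{thm:lower} adapts the fooling-set method of automata theory to strategies.

\section{Discussion and Conclusions}
We have constructed a symbolic model of an NCS whose strategies have exactly the power of controllers operating over the network. Its number of states, $nm^N$, is optimal in the worst case. For a fixed incrementally stable plant with a finite abstraction as in Corollary \ref{cor:faithful} and distinguishable inputs, the smallest faithful model has $\Theta(m^N)$ states whenever the actuation delay varies.

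Three limitations remain. The lower bounds concern models that serve all specifications, and a model tailored to one specification can be smaller. We do not know whether the factor $r^r r!$ in Theorem \ref{thm:loss} can be made polynomial in $J$. Finally, scheduling among several sensors and probabilistic delays are not treated.

\begin{thebibliography}{FKWZ25}

\bibitem[BPD19]{BPD19}
A.~Borri, G.~Pola, and M.~D. Di~Benedetto.
Design of symbolic controllers for networked control systems.
\emph{IEEE Transactions on Automatic Control}, 64(3), 2019. arXiv:1404.0237.

\bibitem[CDHR06]{CDHR06}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
Algorithms for omega-regular games with imperfect information.
In \emph{Computer Science Logic}, LNCS 4207, pages 287--302, 2006.

\bibitem[CFL+21]{CFL21}
M.~Chen, M.~Fr\"anzle, Y.~Li, P.~N. Mosaad, and N.~Zhan.
Indecision and delays are the parents of failure---taming them algorithmically by synthesizing delay-resilient control.
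\emph{Acta Informatica}, 58(5):497--528, 2021.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{32nd Symposium on Foundations of Computer Science}, pages 368--377, 1991.

\bibitem[FKWZ25]{FKWZ25}
M.~Fr\"anzle, P.~Kr\"oger, S.~Winter, and M.~Zimmermann.
On the existence of reactive strategies resilient to delay.
\emph{Logical Methods in Computer Science}, 21(1):24, 2025.

\bibitem[GPT10]{GPT10}
A.~Girard, G.~Pola, and P.~Tabuada.
Approximately bisimilar symbolic models for incrementally stable switched systems.
\emph{IEEE Transactions on Automatic Control}, 55(1):116--126, 2010.

\bibitem[KRZ16]{KRZ16}
M.~Khaled, M.~Rungger, and M.~Zamani.
Symbolic models of networked control systems: A feedback refinement relation approach.
In \emph{54th Allerton Conference on Communication, Control, and Computing}, 2016.

\bibitem[KRZ18]{KRZ18}
M.~Khaled, M.~Rungger, and M.~Zamani.
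SENSE: Abstraction-based synthesis of networked control systems.
arXiv:1806.09849, 2018.

\bibitem[KZ16]{KZ16}
F.~Klein and M.~Zimmermann.
How much lookahead is needed to win infinite games?
\emph{Logical Methods in Computer Science}, 12(3), 2016.

\bibitem[KZZ20]{KZZ20}
M.~Khaled, K.~Zhang, and M.~Zamani.
A framework for output-feedback symbolic control.
arXiv:2011.14848, 2020.

\bibitem[LZT+21]{LZT22}
L.~Lin, Y.~Zhu, R.~Tai, S.~Ware, and R.~Su.
Networked supervisor synthesis against lossy channels with bounded network delays as non-networked synthesis.
arXiv:2103.11273, 2021.

\bibitem[MU17]{MU17}
M.~Mizoguchi and T.~Ushio.
Symbolic design of networked control systems with state prediction.
\emph{IEICE Transactions on Information and Systems}, 2017.

\bibitem[Pit07]{Pit07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity automata.
\emph{Logical Methods in Computer Science}, 3(3), 2007.

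\bibitem[Rei84]{Rei84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{Journal of Computer and System Sciences}, 29(2):274--301, 1984.

\bibitem[RWR17]{RWR17}
G.~Reissig, A.~Weber, and M.~Rungger.
Feedback refinement relations for the synthesis of symbolic controllers.
\emph{IEEE Transactions on Automatic Control}, 62(4):1781--1796, 2017.

\bibitem[Smi57]{Smi57}
O.~J.~M. Smith.
Closer control of loops with dead time.
\emph{Chemical Engineering Progress}, 53(5):217--219, 1957.

\bibitem[Tab09]{Tab09}
P.~Tabuada.
\emph{Verification and Control of Hybrid Systems: A Symbolic Approach}.
Springer, 2009.

\bibitem[ZMKA18]{ZMKA18}
M.~Zamani, M.~Mazo~Jr., M.~Khaled, and A.~Abate.
Symbolic abstractions of networked control systems.
\emph{IEEE Transactions on Control of Network Systems}, 5(4), 2018.
Numbering refers to arXiv:1401.6396.

\bibitem[ZPMT12]{ZPMT12}
M.~Zamani, G.~Pola, M.~Mazo~Jr., and P.~Tabuada.
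Symbolic models for nonlinear control systems without stability assumptions.
\emph{IEEE Transactions on Automatic Control}, 57(7):1804--1809, 2012.

\end{thebibliography}

\section{Appendix}
\subsection{The construction}
We first record what the word component of $\M$ stores. Let $(p_t)$ be a packet sequence beginning with $\bar u^N$, and let $j_0,j_1,\ldots\in[0;J]$. Define
\[
w^0=\bar u^N,\quad w^{k+1}=\sh_{j_k}(w^k,p_{k+N}),\qquad
\mu_0=0,\quad\mu_{k+1}=\max\{k+j_k,\mu_k\}.
\]
Then $\mu_k\le k+J$, and
\begin{equation}\label{eq:word}
w^k_i=p_{\max\{k+i,\,\mu_k\}}\qquad(i\in[0;N-1]).
\end{equation}
This is clear for $k=0$. If it holds for $k$, then it also holds for $i=N$ with $w^k_N=p_{k+N}$, because $\mu_k\le k+N$. Hence
$w^{k+1}_i=p_{\max\{k+i+1,\,k+j_k,\,\mu_k\}}=p_{\max\{k+1+i,\,\mu_{k+1}\}}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (i).} Relate $(\hat x,w)$ to $(x,v)$ if $(\hat x,x)\in R$ and, for some $e\in[0;J]$, we have $v_i=w_{\max\{i,e\}}$ for all $i$. Conditions (i) and (ii) of Definition \ref{def:abs} are inherited from $R$; for the initial states take $e=0$.

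For condition (iii), fix $u$, put $w_N=v_N=u$, and consider a transition from $(x,v)$ to $(x',\sh_{j'}(v,u))$. There is a pattern $\pi\le j'$ with $x'\in\Post_{v\circ\pi}(x)$. Now $v\circ\pi=w\circ\max\{\pi,e\}$, and $\max\{\pi,e\}$ is a pattern bounded by $e':=\max\{j',e\}$. So there is $\hat x'\in F_{e'}(\hat x,w)$ with $(\hat x',x')\in R$. Consequently $\M(\Sq)$ has a $u$-transition from $(\hat x,w)$ to $(\hat x',\sh_j(w,u))$ for some $j\le e'$. With $e'':=\max\{e'-1,0\}$ we get, for all $i$,
\[
\sh_{j'}(v,u)_i=w_{\max\{i+1,\,e'\}}=\sh_j(w,u)_{\max\{i,\,e''\}} .
\]
Thus the successors are related.

\emph{Part (iii).} Consider a closed-loop run $x_0x_1\cdots$ of $S$ under the controller of Subsection \ref{sec:refine}, with packets $(p_t)$ and schedule $\sigma$. We show by induction that the controller is well defined and that
\[
(\hat x_k,x_k)\in R\qquad\text{and}\qquad\mu_k\le\sigma(k).
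\]
Both hold for $k=0$. Assume them for $k$, and let $\pi(\theta):=\sigma(k+\theta)-k$, which is a pattern. Since $\mu_k\le\sigma(k+\theta)$, formula \eqref{eq:word} gives $w^k_{\pi(\theta)}=p_{\sigma(k+\theta)}$. So the signal applied in period $k$ is $w^k\circ\pi$.

By Definition \ref{def:abs}(iii), the set $\Post_{w^k\circ\pi}(\hat x_k)$ meets $\varphi(x_{k+1})$. Hence \eqref{eq:observer} is well defined, $(\hat x_{k+1},x_{k+1})\in R$, and $j_k\le\max\pi$. It follows that $\mu_{k+1}\le k+\max\pi\le\sigma(k+1)$, which completes the induction.

By minimality, $j_k$ is also the least $j$ with $\hat x_{k+1}\in F_j(\hat x_k,w^k)$. Therefore $(\hat x_k,w^k)_{k\ge0}$ is a run of $\M(\Sq)$ that follows $D$, and its output lies in $W$. The output of $S$ then lies in $W^\varepsilon$.

\emph{Part (ii).} If $W$ is enforceable on $\M(P)$, apply part (iii) with $\Sq=S=P$ and $R$ the identity.

Conversely, let $C$ as in \eqref{eq:normal} enforce $W$ over the network. On $\M(P)$, answer the history $(x_0,w^0)\cdots(x_k,w^k)$ with $p_{k+N}:=C(x_0\cdots x_k)$. Consider a run that follows this strategy, and let $j_k$ be the index in its $k$-th transition. Choose patterns $\pi_k\le j_k$ with $x_{k+1}\in\Post_{w^k\circ\pi_k}(x_k)$, and put
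\[
\sigma(k+\theta):=\max\{k+\pi_k(\theta),\mu_k\},\qquad\theta\in[0,1[ .
\]
On period $k$ this function is nondecreasing and right-continuous, it is constant if $\pi_k$ is, and it takes values in both $[k;k+J]$ and $[\mu_k;\mu_{k+1}]$. Hence $\sigma$ is a schedule. By \eqref{eq:word}, it applies the signal $w^k\circ\pi_k$ in period $k$. So $x_0x_1\cdots$ is a closed-loop run of $P$ under $C$, and its output lies in $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
The first condition of Definition \ref{def:faithful} is Theorem \ref{thm:main}(iii). For the second, let $W$ be enforceable over the network on $S$. By part (ii) it is enforceable on $\M(S)$. By part (iii), with the two plants exchanged, $W^\varepsilon$ is enforceable over the network on $\Sq$. By part (ii) again, it is enforceable on $\M(\Sq)$.
\end{proof}

\subsection{Lost measurements}
\begin{proof}[Proof of Proposition \ref{prop:nomodel}]
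Let $U=\{0,1\}$, $\bar u=0$, $X=\{0,1\}^2$, $X_0=\{(0,0)\}$ and $\Post_u(x)=\{u\}\times\{0,1\}$, with the state as output. The first component shows the last applied input, and the second is a free bit.

For $t\in\{N,2N,\dots\}$, let $W_t$ say that the input $1$ is applied for the first time in a period belonging to $[t-J;t]$. These specifications are pairwise disjoint. Each is enforceable with rejection, by letting $p_i=1$ exactly when $i\ge t$.

Suppose that a finite system $M$ has the same enforceable specifications, and let $D_t$ enforce $W_t$ on $M$. There are $t\ne t'$ such that $D_t$ and $D_{t'}$ choose the same first input at every initial state. Choose that input, and then follow $D_t$ or $D_{t'}$ according to whether the free bit at time $1$ is $0$ or $1$. This enforces on $M$ the specification ``$W_t$ holds if that bit is $0$, and $W_{t'}$ holds otherwise''.

This specification is not enforceable with rejection. The sequence $\rho$ may skip the value $1$, because $\scmin<\scmax$. Two runs with this $\rho$, the same schedule, and the same free bits except at time $1$ then receive the same inputs. One of them violates the specification.
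\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Write $c:=\camax$. Extend $\Sq$ to negative times by a chain of dummy states $x_{-\scmax},\dots,x_{-1}$. Under every input, each is followed by the next, and the last is followed by any initial state. At time $k$ the controller knows the pair
\begin{equation}\label{eq:record}
\big(x_{\rho(k)},\ p_{\rho(k)}\cdots p_{k+c-1}\big),
\end{equation}
and it chooses $p_{k+c}$. The length of the word lies in $I:=[\scmin+c;N]$ and determines $\rho(k)$.

Let $O$ be the system whose states are all pairs $(x,w)$, with $x$ a real or dummy state and $w$ a word over $U$ of length in $I$. It has at most $2(n+N)m^N$ states. Its initial states are $(x_{-i},\bar u^{\,i+c})$ for $i\in[\scmin;\scmax]$. At dummy states only $\bar u$ is enabled. The $u$-successors of $(x,w)$ are all pairs $(x',w')$ such that $w'$ is a suffix of $wu$ with length in $I$. For every closed-loop run, the pairs \eqref{eq:record} form a run of $O$, which we call its \emph{record}. A strategy on $O$ defines a controller, and a controller defines a strategy on $O$, chosen arbitrarily on histories that cannot occur.

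Let $\mathcal B$ be the given B\"uchi automaton. We define a B\"uchi automaton $\mathcal B'$ that reads the transitions of $O$. Its states are triples $(b,j,\delta)$, where $b$ is a state of $\mathcal B$, $j\in[0;J]$ and $\delta\in\{0,1\}$. It starts with $b$ initial and $j=\delta=0$, and its accepting states are those with $\delta=1$. On reading a $u$-transition from $(x,w)$ to $(x',w')$, with $g:=|wu|-|w'|$, it guesses:
\begin{itemize}
\item numbers $j_0,\dots,j_{g-1}\in[0;J]$ with $j_i\ge j_{i-1}-1$, where $j_{-1}:=j$;
\item states $x=z_0,z_1,\dots,z_g=x'$ with $z_{i+1}\in\Post_{(wu)_{i+j_i}}(z_i)$;
\item a path of $\mathcal B$ from $b$ to some $b'$ that reads the outputs of the real states among $z_1,\dots,z_g$.
\end{itemize}
It moves to $(b',j_{g-1},\delta')$, where $\delta'=1$ if and only if the path enters an accepting state of $\mathcal B$. The letters $(wu)_{i+j_i}$ exist because $|w'|>J$.

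Each guessed number is the value of $\sigma(t)-t$ in the corresponding period $t$, and the inequalities say that $\sigma$ is nondecreasing. At negative times the value $0$ can be used. Since $\rho(k)\to\infty$, the guesses along an infinite run of $\mathcal B'$ concatenate to a schedule, an infinite run of $\Sq$ under that schedule, and a run of $\mathcal B$ on its output. Conversely, any such data can be guessed. Hence $\mathcal B'$ accepts a run of $O$ if and only if it is the record of a run of $\Sq$ that violates $W$. So $W$ is enforceable with rejection if and only if some strategy on $O$ produces no accepted run.

The automaton $\mathcal B'$ has $r$ states. By \cite{Pit07}, a B\"uchi automaton with $r$ states is equivalent to a deterministic parity automaton with at most $2r^rr!$ states and $2r$ priorities. Its product with $O$, with the complementary parity condition as the controller's objective, is the required game. The winner of a parity game has a positional winning strategy \cite{EJ91}, and this gives a finite-memory controller.

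For the last assertion, run the same construction without $\delta$ on the finite automaton. Every finite closed-loop run can be continued, since all inputs of $\Sq$ are enabled. So a controller enforces $W$ if and only if no finite run of $O$ under it lets $\mathcal B'$ reach an accepting state of the finite automaton, where we may assume that such states are absorbing. Each move with $g\geq1$ from $(b,j)$ is also available from $(b,j')$ for $j'\le j$, and a move with $g=0$ leaves the state unchanged. The subset construction therefore needs to store only the least reachable $j$ for each $b$, or the fact that there is none. This takes at most $(J+2)^\nu$ values.
\end{proof}

\subsection{Lower bounds}
Throughout this subsection, $P$ is a plant with one initial state $x_0$ in which the sets $\Post_u(x)$, $u\in U$, are pairwise disjoint for each $x$. The \emph{trace} of a run is the sequence of pairs $(v_k,x_{k+1})$, where $v_k$ is the input applied in period $k$. Runs and traces determine each other.

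A \emph{labelled model} of $P$ is a system $M$, together with a label in $U\times X$ for each pair of its states, with the following property. A set of label sequences is enforceable on $M$ if and only if it is enforceable over the network as a set of traces of $P$.

For $w\in U^N$, let $\Lambda(w)$ be the set of words $w_{\kappa(0)}\cdots w_{\kappa(N-1)}$, where $\kappa:[0;N-1]\to[0;N-1]$ is nondecreasing and $\kappa(i)\ge i$. A state $z$ of $M$ is \emph{$w$-critical} if, starting from $z$,
\begin{itemize}
\item some strategy ensures that the inputs in the next $N$ labels form a word in $\Lambda(w)$, and
\item no strategy ensures that they form a word different from $w$.
\end{itemize}

\begin{lemma}\label{lem:unique}
A state is $w$-critical for at most one word $w$.
\end{lemma}
\begin{proof}
If a state is critical for both $v$ and $w$, then $v\in\Lambda(w)$ and $w\in\Lambda(v)$. Let $s_i(w)$ be the number of indices $l\in[i;N-2]$ with $w_l\ne w_{l+1}$, and write $v_i=w_{\kappa(i)}$. Then $s_i(v)\le s_{\kappa(i)}(w)\le s_i(w)$. By symmetry $s_i(w)\le s_i(v)$, so equality holds throughout. Hence $w$ is constant on $[i;\kappa(i)]$, and $v_i=w_i$ for every $i$.
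\end{proof}

Let $T\ge N$, and let $a=a_0\cdots a_{T+N-1}$ be a word that begins with $\bar u^N$ and ends with $w\in U^N$. Let $x_0\cdots x_T$ be a path of $P$ under the inputs $a_0\cdots a_{T-1}$, and let $h$ be its trace. Call $k\in[0;T-1]$ \emph{open} if $|\Post_{a_k}(x_k)|\ge2$ or the word $a_k\cdots a_{k+J}$ is not constant. These are periods in which the run can be made to leave $h$.

\begin{lemma}\label{lem:force}
Suppose that every $t\in[N;T+N-1]$ satisfies one of the following conditions:
\begin{itemize}
\item[($\alpha$)] there is an open $k\in\{t-N,\,t-N+1\}$ with $a_{k+N}=a_t$;
\item[($\beta$)] there is $i<T$ with $i\le t\le i+J$ and $a_i=\dots=a_{i+J}$.
\end{itemize}
Then every labelled model of $P$ has a $w$-critical state that is entered with the label $(a_{T-1},x_T)$.
\end{lemma}
\begin{proof}
Define a controller $C$ by $C(x_0\cdots x_k)=a_{k+N}$ for $k<T$. On all other histories, $C$ repeats its previous packet. Let $V$ be the set of closed-loop traces of $C$.

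\emph{Step 1.} Let $C'$ be a controller all of whose traces belong to $V$ or begin with $h$. Put $p_t:=\bar u$ for $t<N$ and $p_{k+N}:=C'(x_0\cdots x_k)$ for $k<T$. We claim that $p_t=a_t$ for all $t<T+N$. This holds for $t<N$. Let $t\ge N$, and assume it for all smaller indices.

Suppose that ($\alpha$) holds. As $k$ is open, there is $j\in[0;J]$ such that $\Post_{a_{k+j}}(x_k)$ contains a state other than $x_{k+1}$. Note that $k+j<t$, because $J\le N-2$. Use the schedule with $\sigma(l)=l$ for $l<k$ and $\sigma(l)=\max\{l,k+j\}$ for $l\ge k$. Under $C'$ it yields a trace that follows $h$ for $k$ periods and leaves $h$ in period $k$. Since $k\ge t-N$ and $\sigma(t)=t$, the input in period $t$ is $p_t$. This trace belongs to $V$. But on any trace that leaves $h$ in period $k$, all packets of $C$ with index at least $t$ equal $a_t$. Hence $p_t=a_t$.

Suppose that ($\beta$) holds. Use the schedule with $\sigma(l)=l$ for $l<i$ and $\sigma(l)=\max\{l,t\}$ for $l\ge i$. Since $t-N<i\le t$, under $C'$ it yields a trace that follows $h$ for $i$ periods and then has the input $p_t$. If $p_t\neq a_i$, this trace leaves $h$ and so belongs to $V$. But after $x_0\cdots x_i$, the packets of $C$ with indices $i,\dots,i+J$ all equal $a_i$. Hence $p_t=a_i=a_t$, and the claim is proved.

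In particular, under the schedule $\sigma(l)=l$, the controller $C'$ has a trace in which $h$ is followed by the inputs $w$.

\emph{Step 2.} Let $M$ be a labelled model, and let $D$ enforce $V$ on $M$. Let $Z$ be the set of last states of the histories that follow $D$ and are labelled by $h$. Along $h$, the packets of $C$ with indices $T,\dots,T+N-1$ spell $w$, and all later ones equal $w_{N-1}$. So in every trace of $V$ that begins with $h$, the next $N$ inputs form a word in $\Lambda(w)$. Every $z\in Z$ therefore satisfies the first condition for being $w$-critical.

Suppose that no $z\in Z$ satisfies the second. Follow $D$, and after each history labelled by $h$ switch to a strategy that avoids $w$. Every resulting label sequence belongs to $V$ or begins with $h$, and in none of them is $h$ followed by the inputs $w$. Since $M$ is a labelled model, some networked controller has the same two properties. This contradicts Step 1.
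\end{proof}

When $P$ is deterministic, open periods have to be created by the jitter. The next lemma creates them one at a time, starting from constant inputs.

\begin{lemma}\label{lem:ramp}
Let $J\ge1$, and let $w\in U^N$ satisfy $w_0=w_1$. There is a word $B$ with the following property. If $g$ is a concatenation of constant words, each of length at least $J+1$, then $a=\bar u^N g\,B\,w$ satisfies the hypothesis of Lemma \ref{lem:force} for every $P$ and every path. The word $g$ may be empty.
\end{lemma}
\begin{proof}
Let $B=B_0B_1\cdots B_{N-J-1}$, where each block has length $N$. In $B_i$, the first $N-i$ letters are equal, and each of the last $i+1$ letters differs from the letter that follows it in $a$. Since $m\geq 2$, such blocks can be chosen from right to left. We number the positions within each block, and within $w$, from $0$ to $N-1$.

All positions of $g$ and $B_0$ satisfy ($\beta$). Let $i<N-J-1$. The positions $o\ge N-i-1$ of $B_i$ are open, because $J\ge1$. So the positions $o\ge N-i-1$ of $B_{i+1}$ satisfy ($\alpha$) with $k=t-N$. The remaining positions of $B_{i+1}$ form a constant word of length $N-i-1\ge J+1$, so they satisfy ($\beta$).

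In the last block, every letter at a position $o\ge J$ differs from the next one. Hence every position $o\ge1$ of that block is open. So the positions $1,\dots,N-1$ of $w$ satisfy ($\alpha$) with $k=t-N$. Position $0$ of $w$ satisfies ($\alpha$) with $k=t-N+1$, because $w_0=w_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For (a) and (b), take $P=S$ and let $M$ be an exact model. Let $\ell(x,x')$ be the input $u$ with $x'\in\Post_u(x)$ if there is one, and any input otherwise. Label a pair $(z,z')$ of states of $M$ by $(\ell(H(z),H(z')),H(z'))$. Label sequences are then functions of output sequences, so exactness makes $M$ a labelled model of $P$. The state given by Lemma \ref{lem:force} has output $x_T$.

(a) Given $x\in X$ and $w\in U^N$, choose a path to $x$ whose input word begins with $\bar u^N$, and append $w$ to that word. Every period is open, so ($\alpha$) holds with $k=t-N$ for every $t$. Hence $M$ has a $w$-critical state with output $x$. By Lemma \ref{lem:unique}, these $nm^N$ states are distinct.

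(b) Given $x\in X$ and $w\in U^N$ with $w_0=w_1$, take $B$ from Lemma \ref{lem:ramp}. The inputs generate a transitive permutation group on the finite set $X$. So there is a word $g$ such that $\bar u^Ng\,B$ leads from $x_0$ to $x$. Replace each letter of $g$ by a constant word of length at least $J+1$ whose length is congruent to $1$ modulo the order of the corresponding permutation. The end state does not change. By Lemmas \ref{lem:force} and \ref{lem:ramp}, $M$ has a $w$-critical state with output $x$. By Lemma \ref{lem:unique}, these $nm^{N-1}$ states are distinct.

(c) Let $P$ have state set $U$, any one initial state, and $\Post_u(x)=\{u\}$. Its traces can be identified with input sequences. Let $M$ be $\varepsilon$-faithful for $S$, and label a pair $(z,z')$ by $\ell(H(z),H(z'))$. We show that $M$ is a labelled model of $P$. Fix $V\subseteq U^\omega$.

First, a networked controller can keep the applied inputs in $V$ on $S$ if and only if one can do so on $P$. Indeed, a controller for $S$ can recover the applied inputs from its samples by means of $\ell$, and so run a controller for $P$. A controller for $P$ can simulate $S$ from a fixed initial state with a fixed choice of successors, and so run a controller for $S$.

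Next, suppose that $V$ is enforceable on $M$. Let $W$ be the set of output sequences that $\ell$ decodes to an element of $V$. Then $W^\varepsilon$ is enforceable over the network on $S$. By distinguishability, a run of $S$ with output in $W^\varepsilon$ has its applied inputs in $V$.

Conversely, suppose that a networked controller keeps the applied inputs of $S$ in $V$. Let $W$ be the set of its closed-loop output sequences. Then $W^\varepsilon$ is enforceable on $M$, and $\ell$ decodes every element of $W^\varepsilon$ to an element of $V$. So $V$ is enforceable on $M$.

Thus $M$ is a labelled model of $P$. By Lemmas \ref{lem:force} and \ref{lem:ramp}, it has a $w$-critical state for each of the $m^{N-1}$ words with $w_0=w_1$. By Lemma \ref{lem:unique}, these states are distinct.
\end{proof}

\end{document}
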